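\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{defn}{Definition}
\newcommand{\f}{\mathcal{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Intersection Problems for Families of Isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the analogue of the Ahlswede--Khachatrian problem in the finite symplectic, unitary and orthogonal groups. A family of isometries of an $n$-dimensional space over $\Fq$ is \emph{$t$-intersecting} if any two of its members agree on a subspace of dimension $t$. We show that this problem has a phase transition at $t=n/5$. For large $n$, all $q$ and all $t\ge n/5+\log^3n$, we prove that every largest $t$-intersecting family is a ball, in a suitable sense. This is false for $t\le n/5-2$. For every $t$ we determine the maximum size up to a factor $q^{O(n\log n)}$, and for $t\le n/5$ cosets of pointwise stabilisers are optimal to this accuracy. The same results hold for generators of the polar spaces $W(2n-1,q)$, $H(2n-1,q)$ and $Q^+(2n-1,q)$, where balls were known to be optimal for $n-t=O(\sqrt n)$.

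Our main tool is a `ball approximation' theorem. Its proof combines an entropy inequality for families of matrices with differences of bounded rank and a geometric argument which recovers the centre of the ball.
\end{abstract}

\section{Introduction}

How large can a family of objects be if every two of them overlap substantially? The study of this question began with the Erd\H{o}s--Ko--Rado theorem \cite{ekr}. Two kinds of family typically compete: those obtained by fixing $t$ coordinates, and balls. Kleitman \cite{kleitman} proved that balls win in the discrete cube. For $k$-element sets, the complete intersection theorem of Ahlswede and Khachatrian \cite{ak} describes how one kind gives way to the other as $t$ grows. Keller, Kupavskii, Lifshitz and Sheinfeld \cite{kkls} recently proved the corresponding theorem for large symmetric groups.

A family of linear maps is \emph{$t$-intersecting} if any two of its members agree on a $t$-dimensional subspace. A \emph{$t$-coset} in a linear group is a coset of the pointwise stabiliser of a $t$-dimensional subspace. Ernst and Schmidt \cite{es} and Ellis, Kindler and Lifshitz \cite{ekl} proved that $t$-cosets are largest $t$-intersecting families in $\GL_n(\Fq)$, when $n$ is large in terms of $t$. The proof in \cite{ekl} needs only that agreement in dimension exactly $t-1$ is forbidden, and Kelman, Lindzey and Sheinfeld \cite{kls} extended that result to $t\le cn$. In $\GL_n(\Fq)$ there is little competition between the two kinds of family: Delsarte's codes \cite{delsarte} show that $t$-cosets are within a factor $4$ of optimal for every $t$.

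In this paper we treat the other classical groups, for $t$ of any size, and there the competition is real. Let $V$ be an $n$-dimensional space over $\Fq$ with a nondegenerate alternating, Hermitian or quadratic form, and let $G$ be its full isometry group. (In the Hermitian case $q$ is a square. A quadratic form is nondegenerate if its polar form is.) Put $e=1$, $\tfrac12$ or $0$ in the three cases respectively.

Equip $\V=V\oplus V$ with the given form on the first summand and its negative on the second. A \emph{generator} is an $n$-dimensional totally singular subspace of $\V$, and we write $\Omega$ for the set of generators. We identify $g\in G$ with its graph, which is a generator. A family $\f\subset\Omega$ is \emph{$t$-intersecting} if $\dim(X\cap Y)\ge t$ for all $X,Y\in\f$. For subsets of $G$ this is the notion above. Everything we prove about $\Omega$ holds for any $2n$-dimensional space $\V$ of Witt index $n$, of any of the three types. Throughout, $1\le t\le n$ and
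\[
k=n-t,\qquad r=\lfloor k/2\rfloor,\qquad \varphi(i)=\binom i2+ei,\qquad \beta=\varphi(r)+r(n-r).
\]

There are two natural $t$-intersecting families. The generators containing a fixed $t$-dimensional totally singular subspace form a \emph{star}. It has size $\Theta(q^{\varphi(k)})$, and it meets $G$ in a $t$-coset or not at all. A \emph{ball} is a family
\[
\B(U)=\{X\in\Omega:\ \dim(X\cap U)\ge\dim U-r\},
\]
where $U$ is totally singular, of dimension $n$ if $k$ is even and $n-1$ if $k$ is odd. It has size $q^{\beta+O(1)}$. For example, if $k$ is even and $U=h\in G$, then $G\cap\B(U)=\{g\in G:\rank(g-h)\le r\}$. Our main extremal result is the following.

\begin{theorem}\label{thm:exact}
There is an absolute constant $n_0$ such that the following holds for all $n\ge n_0$ and all $q$. Let $\g$ be $G$ or $\Omega$.
\begin{enumerate}
\item If $t\ge n/5+\log^3n$, then every largest $t$-intersecting subfamily of $\g$ has the form $\g\cap\B(U)$.
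\item If $t\le n/5-2$, then no largest $t$-intersecting subfamily of $\g$ has this form.
\end{enumerate}
\end{theorem}

On the other side of the transition, cosets take over.

\begin{theorem}\label{thm:all}
Let $\g$ be $G$ or $\Omega$. For all $n\ge2$, $t$ and $q$, the maximum size of a $t$-intersecting subfamily of $\g$ is
\[
q^{\max\{\varphi(k),\,\beta\}+O(n\log n)}.
\]
In particular, for $t\le n/5$, a largest $t$-coset is optimal in $G$ up to a factor $q^{O(n\log n)}$.
\end{theorem}

The problem for $\Omega$ is the Erd\H{o}s--Ko--Rado problem for generators of a polar space. Stanton \cite{stanton} and Pepe, Storme and Vanhove \cite{psv} studied $t=1$. The closest earlier result is due to Ihringer and Metsch \cite{im}. They classified the largest families in all classical polar spaces for $k\le\sqrt{8n/5}-2$ (and $k\le\sqrt{8n/9}-2$ if $q=2$). For the three types considered here, Theorem \ref{thm:exact} extends this range to $k\le 4n/5-\log^3n$, which is best possible up to the logarithmic term.

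The constant $1/5$ is familiar from the linear version of the problem. Meshulam \cite{meshulam} found the largest \emph{linear spaces} of symmetric or alternating matrices of bounded rank, using the Erd\H{o}s--Gallai theorem on matchings \cite{eg}; see also \cite{dsp}. Theorem \ref{thm:all} says that arbitrary families obey essentially the same bound.

We should say what is not proved here. For $t<n/5+\log^3n$ we obtain the maximum size only to the accuracy of Theorem \ref{thm:all}. For $\g=G$ we do not decide which $U$ are best in Theorem \ref{thm:exact}. Unlike \cite{ekl,kls}, we need to forbid all intersection dimensions below $t$.

As in \cite{ekl}, the exact result is deduced from an approximate one.

\begin{theorem}\label{thm:approx}
There are absolute constants $n_0$ and $c>0$ such that the following holds. If $n\ge n_0$, $t\ge n/5+\log^3n$, and $\f\subset\Omega$ is $t$-intersecting with $|\f|\ge q^{\beta-\log^2n}$, then $|\f\setminus\B(U)|\le q^{-cn}|\f|$ for some ball $\B(U)$.
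\end{theorem}

We outline the proof. Generators can be represented by matrices. We write a random member of $\f$ in a random basis and divide it into blocks. Once the top left block is fixed, the off-diagonal block $B$ varies in rank at most $r$. Let $\rho$ be the entropy of the last row of $B$ given the other rows. By symmetry, the bottom right block has entropy at most about $\rho r/2$. On the other hand, we stack many resampled copies of the last row under $B$ and apply a robust form of Delsarte's bound. This shows that $B$ falls short of its maximum possible entropy by about $\rho(n-2r)$. The loss exceeds the gain when $n>5r/2$, and this is the source of the transition. Above it, $\rho$ must be tiny, so $B$ takes nearly the maximum number of values. From such a configuration we reconstruct the centre of the ball.

\subsection*{Some notation and definitions}

Logarithms are to base $2$ unless indicated, and implied constants are absolute. We write $\gb ba$ for the Gaussian binomial coefficient and $[b]=\gb b1$. We use the bounds $q^{a(b-a)}\le\gb ba\le4q^{a(b-a)}$ and $[b]\le2q^{b-1}$. A uniformly random $a$-subspace of $\Fq^N$ contains a given nonzero vector with probability at most $q^{a-N}$. Hence it meets a given $b$-subspace nontrivially with probability at most $q^{a+b-N}$.

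For generators $X,Y$ put $d(X,Y)=n-\dim(X\cap Y)$, so that $t$-intersecting means diameter at most $k$. Let $S(Z,i)$ be the set of generators at distance $i$ from $Z$, and let $N(Z,i)$ be the set at distance at most $i$. We call $X\cap Z$ the \emph{trace} of $X$ on $Z$. The following facts are standard; see \cite[\S\S9.4--9.5]{bcn}.

\begin{itemize}
\item[(F1)] Each subspace of codimension $i$ in a generator $Z$ is the trace on $Z$ of exactly $q^{\varphi(i)}$ generators. Hence $|S(Z,i)|=\gb ni q^{\varphi(i)}$. Also $|\Omega|\le5q^{\varphi(n)}$, and for $n\ge4$,
\[
q^\beta\le|S(Z,r)|\le|N(Z,r)|\le8q^\beta,\qquad |N(Z,r-1)|\le16q^{\beta-n/2}.
\]
\item[(F2)] If $W$ is totally singular, then $W^\perp/W$ is a space of the same type, whose generators correspond to the generators containing $W$. For any generator $Y$, the subspace $Y_W=(Y\cap W^\perp)+W$ is a generator. It satisfies $d(Y,Y_W)=\dim W-\dim(W\cap Y)$ and
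\[
d(Y,X)=d(Y,Y_W)+d(Y_W,X)\quad\text{for all generators }X\supset W.
\]
\item[(F3)] Let $Z_0,Z_\infty$ be disjoint generators. The generators disjoint from $Z_\infty$ are graphs of maps $Z_0\to Z_\infty$. They correspond to the $n\times n$ symmetric, Hermitian or alternating matrices, for $e=1,\frac12,0$ respectively. Distance corresponds to rank of the difference, and adding a fixed such matrix is induced by an isometry of $\V$.
\end{itemize}

By (F2), if $k$ is odd then $\B(U)$ is the union of the sets $N(Z,r)$ over the $q^e+1$ generators $Z\supset U$. The order formulae for the classical groups give $|G|\ge|\Omega|/8$, and the isometry group of $\V$ is transitive on $\Omega$. So, by averaging,
\begin{equation}\label{eq:average}
\text{every }\f\subset\Omega\text{ has an isometric image }\f'\text{ with }|\f'\cap G|\ge|\f|/8.
\end{equation}

We shall repeatedly use two lower bounds on distances.

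\begin{claim}\label{cl:trace}
If $X$ and $Y$ have traces $T$ and $T'$ on a generator $Z$, then $d(X,Y)\ge\dim(T+T')-\dim(T\cap T')$.
\end{claim}
\begin{proof}
The natural map $X\cap Y\to\V/Z$ has kernel $T\cap T'$. Its image lies in $(T+T')^\perp/Z$, which has dimension $n-\dim(T+T')$.
\end{proof}

\begin{claim}\label{cl:transverse}
Fix generators $Y,Z$ with $\dim(Y\cap Z)=a$. Let $X$ be a random generator whose trace on $Z$ is a uniformly random subspace of codimension $r$. Then $d(X,Y)\ge r+d(Y,Z)$ with probability at least $1-q^{r-a}$.
\end{claim}
\begin{proof}
The annihilators in $Z^*$ of the two traces have dimensions $r$ and $n-a$. They meet trivially with probability at least $1-q^{r-a}$. In that case the traces span $Z$ and meet in dimension $a-r$, and Claim \ref{cl:trace} applies.
\end{proof}

\section{Two lemmas on families of subspaces}

The first lemma is a weak Hilton--Milner theorem. We prove it by the peeling method of Kupavskii and Zakharov \cite{kz}; see also \cite{ik} for structural results of this kind in vector spaces.

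\begin{lem}\label{lem:star}
Let $\ell,r\ge1$, $w=r+\ell$ and $u\ge w+2$. Let $\T$ be a family of $w$-subspaces of $\Fq^{w+u}$, any two of which meet in dimension at least $\ell$. Then some $\ell$-subspace is contained in all but at most $64q^{ru-(u-w)}$ members of $\T$.
\end{lem}
\begin{proof}
Call a family of subspaces \emph{admissible} if any two members, equal or not, meet in dimension at least $\ell$. Start from $\T$ and do the following for $i=r,r-1,\dots,1$. Replace members by proper subspaces of themselves for as long as this can be done keeping the family admissible. Then remove the set $\mathcal E_i$ of members of dimension $\ell+i$. At the end, at most one subspace remains, and it has dimension $\ell$. Every member of $\T$ contains this subspace or a member of some $\mathcal E_i$.

We claim that a subspace $U$ with $\ell\le\dim U\le\ell+i$ lies in at most $[i+1]^{\ell+i-\dim U}$ members of $\mathcal E_i$. We use downward induction on $\dim U$, the case $\dim U=\ell+i$ being trivial. Suppose that $U$ is properly contained in a member of $\mathcal E_i$. That member could not be replaced by $U$. So the family at that stage has a member $K$ with $\dim K\le\ell+i$ and $\dim(K\cap U)=\ell-j$, where $j\ge1$. Any member of $\mathcal E_i$ containing $U$ also contains an $\ell$-subspace $U'$ with $K\cap U\subset U'\subset K$. There are at most $\gb{i+j}j\le[i+1]^j$ such $U'$, and $\dim(U+U')=\dim U+j$. The claim follows.

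Every member of $\mathcal E_i$ contains an $\ell$-subspace of a fixed member, so $|\mathcal E_i|\le4q^{\ell i}(2q^i)^i$. Each member of $\mathcal E_i$ lies in at most $4q^{(r-i)u}$ subspaces of dimension $w$. Hence the number of exceptional members of $\T$ is at most
\[
16q^{ru}\sum_{i=1}^r(2q^{\ell+i-u})^i\le16q^{ru}\sum_{i\ge1}(2q^{w-u})^i\le64q^{ru-(u-w)}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:sample}
Let $\T$ consist of a proportion $\alpha>0$ of the $r$-subspaces of $\Fq^N$. Then all but a proportion $8q^{2r-N}/\alpha$ of the hyperplanes contain at least $q^{-r}|\T|/2$ members of $\T$.
\end{lem}
\begin{proof}
Count the members of $\T$ killed by a uniformly random linear functional. This count has mean $\mu=q^{-r}|\T|$ and second moment $\mu^2\,\E|T\cap T'|$, where $T,T'$ are independent and uniform in $\T$. We have $\E|T\cap T'|\le1+q^{2r-N}/\alpha$. Apply Chebyshev's inequality, and then condition on the functional being nonzero.
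\end{proof}

\section{Entropic tools}

We write $\Ent$ for Shannon entropy to base $q$. Delsarte \cite{delsarte} constructed, for $0\le r<u$, a linear space of $u\times u$ matrices over $\Fq$, of dimension $u(u-r)$, whose nonzero members have rank greater than $r$. It follows that a set of $u\times u$ matrices with differences of rank at most $r$ has size at most $q^{ru}$. We need a version in which only most differences have small rank.

\begin{lem}\label{lem:delsarte}
Let $r<u$, let $Y,Y'$ be independent, identically distributed $u\times u$ matrices over $\Fq$, and let $\delta=\Pr[\rank(Y-Y')>r]$. Then
\[
\Ent(Y)\le ru+3\log u+3+4\delta u^5.
\]
\end{lem}
\begin{proof}
Let $\mathcal C$ be obtained from Delsarte's space by multiplying on the left and on the right by independent, uniformly random invertible matrices. Let $j>r$. At most $q^{u(j-r)}$ members of $\mathcal C$ have column space inside a given $j$-subspace, since such a member is determined by its image modulo a fixed $r$-subspace of that subspace. There are at least $\frac14\gb uj q^{uj}$ matrices of rank $j$. Hence a fixed matrix of rank $j$ lies in $\mathcal C$ with probability at most $4q^{-ru}$. A nonzero matrix of rank at most $r$ never lies in $\mathcal C$.

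Put $p(y)=\Pr[Y=y]$ and $\pi(y)=\sum_{y'\in y+\mathcal C}p(y')$. By the above, $\E[\pi(Y)-p(Y)]\le4\delta q^{-ru}$. Let $\theta=u^{-3}$. As $\mathcal C$ has $q^{ru}$ cosets, $\Pr[\pi(Y)<2\theta q^{-ru}]\le2\theta$. Markov's inequality now gives
\[
\Pr[p(Y)<\theta q^{-ru}]\le2\theta+4\delta/\theta.
\]
At most $q^{ru}/\theta$ matrices $y$ have $p(y)\ge\theta q^{-ru}$. Therefore $\Ent(Y)\le1+ru+\log(1/\theta)+u^2(2\theta+4\delta/\theta)$, as required.
\end{proof}

From now on, put
\[
L=\lceil10\log n\rceil,\qquad w=r+L,\qquad u=n-w.
\]
Note that $\varphi(w)+ru=\beta+\varphi(L)$.

\begin{prop}\label{prop:entropy}
Let $n$ be sufficiently large, suppose that $n\ge2w$, and let $\f\subset\Omega$ be nonempty and $t$-intersecting. Then there is $\rho\in[0,w]$ such that:
\begin{enumerate}
\item $\log_q|\f|\le\beta-\rho\,(n-5w/2-\log n-1)+O(\log^2n)$;
\item for some generator $D$, the members of $\f$ have at least $|\f|\,q^{-\varphi(w)-\rho n-O(\log n)}$ distinct $w$-dimensional traces on $D$.
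\end{enumerate}
\end{prop}
\begin{proof}
By (F1) and averaging, some generator $Z_\infty$ is disjoint from at least a fifth of the members of $\f$. We keep only these and regard them as matrices, by (F3). Let $A$ be uniform in this family, and let $g\in\GL_n(\Fq)$ be uniform and independent of $A$. With $*$ denoting the transpose (conjugate transpose in the Hermitian case), write
\[
M=g^*Ag=\begin{pmatrix}P&B\\ \pm B^*&C\end{pmatrix},
\]
where $P$ is $w\times w$ and $B$ is $w\times u$. \emph{All entropies in this proof are conditioned on $g$.} Since $g$ is uniform, they are unchanged if a fixed change of basis is applied to $M$. We refer to this as \emph{symmetry}.

Let $B^\uparrow$ consist of the first $w-1$ rows of $B$. Define
\[
h_j=\Ent(B_{wj}\mid P,B^\uparrow,B_{w1},\dots,B_{w,j-1})\quad(1\le j\le u),\qquad \rho=\sum_{j=1}^uh_j=\Ent(B\mid P,B^\uparrow).
\]
By symmetry, and because conditioning reduces entropy, $1\ge h_1\ge h_2\ge\dots\ge h_u$.

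\medskip\noindent\emph{Step 1: a typical difference.}
Let $A'$ be a copy of $A$ which is conditionally independent of $A$ given $(g,P)$. Let $B'$ be its off-diagonal block, and put $\Delta=B-B'$. The difference of the two full matrices has zero top left block, so its rank is at least $2\,\rank\,\Delta$. Hence $\rank\,\Delta\le r$.

Let $E$ be the span of the first $w$ columns of $g$. The law of $(A,A')$ given $g$ depends only on $E$. So, given $(A,A',E)$, the matrix $\Delta$ represents a fixed pairing between $E$ and $\Fq^n/E$, written in independent, uniformly random bases. We draw two conclusions.
\begin{itemize}
\item[(a)] With probability at least $1-q^{-L}$, the last row of $\Delta$ is a combination of the other rows. Indeed, this fails only if the left kernel, which has dimension at least $L$, lies in a uniformly random hyperplane.
\item[(b)] With probability at least $1-2q^{-L}$, the first $w-1$ columns of $\Delta$ span its column space. Indeed, that space has at most $2q^{r-1}$ hyperplanes, and each contains these columns with probability at most $q^{-(w-1)}$.
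\end{itemize}
When both events hold, $\Delta_{ww}$ is a fixed function of the other entries of the top left $w\times w$ submatrix of $\Delta$. So $B_{ww}$ can be predicted from $B'$, $B^\uparrow$ and $B_{w1},\dots,B_{w,w-1}$, with error probability at most $3n^{-10}$. Given $(g,P)$, the matrix $B'$ is independent of $B$. Fano's inequality therefore gives
\begin{equation}\label{eq:tail}
h_j\le h_w\le n^{-8}\qquad(j\ge w).
\end{equation}
In particular $\rho\le w$.

\medskip\noindent\emph{Step 2: the block $B$.}
Form a $u\times u$ matrix $Y$ by placing $u-w+1$ copies of the last row of $B$ under $B^\uparrow$, where the copies are conditionally independent given $(g,P,B^\uparrow)$. Then
\[
\Ent(Y\mid P)=\Ent(B\mid P)+(u-w)\rho.
\]
Let $Y'$ be a conditionally independent copy of $Y$ given $(g,P)$. The top $w-1$ rows of $Y-Y'$, together with any one further row, are distributed as $\Delta$. By (a) and a union bound, with probability at least $1-n^{-9}$ all rows of $Y-Y'$ lie in the span of the top $w-1$ rows. In that case $\rank(Y-Y')\le r$. Applying Lemma \ref{lem:delsarte} for each value of $(g,P)$ and averaging, we obtain
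\begin{equation}\label{eq:B}
\Ent(B\mid P)\le ru-(u-w)\rho+O(\log n).
\end{equation}

\medskip\noindent\emph{Step 3: the block $C$.}
Let $C^{(j)}$ be the top left $j\times j$ submatrix of $C$. For $i<j$, we claim that
\[
\Ent(C_{ij}\mid P,B,C^{(j-1)})\le h_j.
\]
To see this, interchange the basis vectors numbered $w$ and $w+i$. The entry $C_{ij}$ becomes $B_{wj}$. The new $P$, the new $B^\uparrow$ and the first $j-1$ entries of the new last row of $B$ are all determined by the old $(P,B,C^{(j-1)})$. So the claim follows by symmetry.

Let $d_j\le1$ be the entropy of $C_{jj}$ given $P$, $B$ and all the other entries of $C^{(j)}$. By the chain rule,
\begin{equation}\label{eq:chain}
\Ent(C^{(j)}\mid P,B)\le\sum_{i=1}^j\big((i-1)h_i+d_i\big).
\end{equation}
As $(h_i)$ is nonincreasing, $\sum_{i\le j}(i-1)h_i\le j\rho/2$.

Next we show that $d_j\le(\rho+2)/j$. If $e=0$ then $d_j=0$. Otherwise, the space of $j\times j$ symmetric or Hermitian matrices has a basis over $\mathbb F_{q^e}$ consisting of at least $j^2/2$ matrices of the form $x^*x$, with $x$ a row vector. Expand $C^{(j)}$ in this basis. By a change of basis of the underlying space, any one matrix $x^*x$ can be turned into the matrix unit in position $(j,j)$. So, by symmetry, each coefficient has entropy $d_j$ given $P$, $B$ and all the other coefficients. The chain rule and \eqref{eq:chain} now give
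\[
\tfrac12j^2d_j\le\Ent(C^{(j)}\mid P,B)\le j\rho/2+j,
\]
as claimed.

By \eqref{eq:tail}, $\sum_{i\le u}(i-1)h_i\le w\rho/2+1$. Taking $j=u$ in \eqref{eq:chain}, we conclude that
\begin{equation}\label{eq:C}
\Ent(C\mid P,B)\le\rho\,(w/2+\log n+1)+O(\log n).
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
We have
\begin{equation}\label{eq:total}
\log_q|\f|\le\Ent(M)+3\le\varphi(w)+\Ent(B\mid P)+\Ent(C\mid P,B)+3.
\end{equation}
Substituting \eqref{eq:B} and \eqref{eq:C} gives the first assertion.

For the second, fix a value of $(g,P)$ for which $B$ takes at least $q^{\Ent(B\mid P)}$ values. After a translation we may assume that $P=0$. Regard $E$ as a subspace of $Z_0$, and let $D=E\oplus(E^\perp\cap Z_\infty)$. This is a generator. If $A$ has $P=0$, then the trace on $D$ of the graph of $A$ is the graph of $A|_E$. This trace has dimension $w$ and determines $B$. The assertion now follows from \eqref{eq:C} and \eqref{eq:total}.
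\end{proof}

\section{Proof of Theorem \ref{thm:approx}}\label{sec:approx}

The case $k=0$ is trivial. If $k=1$ and $X,Y\in\f$ are distinct, then (F2) shows that every member of $\f$ contains $U=X\cap Y$, so $\f\subset\B(U)$. Thus in these two cases every $t$-intersecting family is contained in a ball. We assume from now on that $r\ge1$.

It is convenient to consider a sequence of instances with $n\to\infty$, in which $q$ and $t$ may vary. Call a proportion \emph{negligible} if it is at most $q^{-\Omega(n)}$, and \emph{substantial} if it is at least $q^{-o(n)}$. After passing to a subsequence, any given proportion is one or the other. It suffices to show that, along a subsequence, all but a negligible proportion of $\f$ lies in a ball.

\begin{defn}
A \emph{system} consists of the following data. First, a totally singular subspace $W$ with $\dim W\le L+1$; we put $m=n-\dim W$ and work in $W^\perp/W$. Second, a generator $D$ of this space. Third, a set $\X$ of generators of this space, coming from members of $\f$ that contain $W$. We require that the traces $T_X=X\cap D$, for $X\in\X$, are distinct, have dimension $r$, and form a substantial proportion of the $r$-subspaces of $D$.
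\end{defn}

Note that $m-2r\ge m-k\ge n/6$ in any system.

\begin{claim}\label{cl:system}
There is a system with $\dim W=L$.
\end{claim}
\begin{proof}
Since $r\le2n/5-\frac12\log^3n$, we have $n-5w/2-\log n-1\ge\log^3n$. So the first part of Proposition \ref{prop:entropy} and the hypothesis on $|\f|$ give $\rho=O(1/\log n)$. By the second part, $\f$ has at least $q^{ru-o(n)}$ distinct $w$-dimensional traces on some generator $D$. By Claim \ref{cl:trace}, any two of them meet in dimension at least $w-r=L$. As $u-w\ge n/6$, Lemma \ref{lem:star} gives an $L$-subspace $W\subset D$ lying in at least half of them. Choose one member of $\f$ for each of these traces. Since $m-r=u$, this is a system.
\end{proof}

Consider any system. Say that $X\in\X$ is \emph{incident} with a hyperplane $H$ of $D$ if $T_X\subset H$. Put $Q=q^{r(m-1-r)}$. There are $|\X|[m-r]\ge q^{-o(n)}Q[m]$ incident pairs $(X,H)$, and each $H$ belongs to at most $4Q$ of them. Consequently,
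\begin{equation}\label{eq:marginal}
\text{a negligible proportion of hyperplanes accounts for a negligible proportion of incident pairs.}
\end{equation}

If $X$ is incident with $H$, then $\dim(X\cap H^\perp)=r+1$. So $X_H$ is one of the $q^e$ generators other than $D$ which contain $H$. We divide the members incident with $H$ into \emph{classes} according to the value of $X_H$.

Consider the class of those $X$ with $X_H=D'$. Their traces $X\cap D'=X\cap H^\perp$ are distinct and have dimension $r+1$. By Claim \ref{cl:trace}, any two of these traces meet nontrivially. By Lemma \ref{lem:star}, some point (one-dimensional subspace) of $D'$ lies in all but $q^{-\Omega(n)}Q$ members of the class. We may take this point to lie outside $H$. Indeed, a point of $H$ lies in at most $4q^{(r-1)(m-1-r)}=q^{-\Omega(n)}Q$ members. So if the point lies in $H$, then the whole class has size $q^{-\Omega(n)}Q$, and any point of $D'$ will do. We fix such a point outside $H$ and call it the \emph{apex} of the class.

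\begin{defn}
A system is \emph{coherent} if one can choose, for each hyperplane $H$ of $D$, a singular point $s(H)$ of $H^\perp$ not in $D$, so that $s(H)\subset X$ for all but a negligible proportion of the incident pairs $(X,H)$.
\end{defn}

By \eqref{eq:marginal} and the existence of apexes, the following condition implies coherence: for all but a negligible proportion of $H$, all but $q^{-\Omega(n)}Q$ of the members incident with $H$ lie in one class.

\begin{claim}\label{cl:coherent}
There is a coherent system.
\end{claim}
\begin{proof}
Take the system from Claim \ref{cl:system}. If, uniformly in $H$, every class but the largest has size at most $q^{-\Omega(n)}Q$, then it is coherent. So, passing to a subsequence, we may assume that some $H$ has two classes $\X_1,\X_2$ of size at least $q^{-o(n)}Q$. Let $s_1,s_2$ be their apexes, and discard from each $\X_i$ the members not containing $s_i$. The points $s_1$ and $s_2$ are not perpendicular, as otherwise $H+s_1+s_2$ would be totally singular of dimension $m+1$.

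Adjoining $s_1$ to $W$ turns $\X_1$ into a new system, whose distinguished generator is $(H+s_1)/s_1\cong H$. Its hyperplanes correspond to the hyperplanes $J$ of $H$. A member $X$ is incident with $J$ if $T_X\subset J$, and its class is then determined by $X_J$. We show that this system is coherent.

Suppose that $X\in\X_1$ and $Y\in\X_2$ have traces $T_X,T_Y\subset J$ with $T_X\cap T_Y=0$. Then $X\cap Y$ has dimension at least $m-2r-1$, and it embeds in $(T_X+T_Y)^\perp/D$, which has dimension $m-2r$. Its image therefore meets the two-dimensional subspace $J^\perp/D$ nontrivially. So there is a point $x\subset X\cap Y\cap J^\perp$ not in $D$.

The generator $Y_J$ contains $s_2$, so $Y_J\cap s_1^\perp$ is a hyperplane of $Y_J$. This hyperplane contains $J+x$, and hence equals it. Thus $(Y_J)_{s_1}=J+x+s_1$. This generator is contained in $X_J$, so it equals $X_J$. In particular, $X_J$ is determined by $Y$.

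By Lemma \ref{lem:sample}, for all but a negligible proportion of $J$, the traces of members of $\X_2$ include a substantial proportion of the $r$-subspaces of $J$. Fix such a $J$, and let $X,X'\in\X_1$ be incident with it. Only a negligible proportion of the $r$-subspaces of $J$ meet $T_X$ or $T_{X'}$ nontrivially. So one $Y\in\X_2$ serves for both $X$ and $X'$, and therefore $X_J=X'_J$. Hence $J$ has only one class, and the new system is coherent.
\end{proof}

Fix a coherent system. We can now find the centre of the ball.

\begin{claim}\label{cl:centre}
There is a generator $Z$ of $W^\perp/W$, disjoint from $D$, such that at least half of the members $X\in\X$ satisfy $X=T_X\oplus(T_X^\perp\cap Z)$.
\end{claim}
\begin{proof}
Let $H,H'$ be independent, uniformly random hyperplanes of $D$. By two applications of Lemma \ref{lem:sample}, except with negligible probability at least $q^{-2r}|\X|/4$ members are incident with both. By coherence, the expected number of members which are incident with both, but fail to contain $s(H)$ or $s(H')$, is a negligible multiple of $q^{-2r}|\X|$. So, except with negligible probability, some member contains both points, and then $s(H)\perp s(H')$.

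Now choose $H_1,\dots,H_m$ independently and uniformly. The images of the $s(H_i)$ in the quotient by $D$ are the uniformly random points $H_i^\perp/D$. They are linearly independent with probability greater than $1/4$. By the previous paragraph and Markov's inequality, the following both hold except with negligible probability:
\begin{itemize}
\item the points $s(H_i)$ are pairwise perpendicular;
\item for all but a negligible proportion of $H$, the point $s(H)$ is perpendicular to every $s(H_i)$.
\end{itemize}
Fix a choice with all three properties, and let $Z$ be the span of the $s(H_i)$. Then $Z$ is a generator disjoint from $D$, and $s(H)\subset Z^\perp=Z$ for all but a negligible proportion of $H$.

By coherence and \eqref{eq:marginal}, we have $s(H)\subset X\cap Z$ for all but a negligible proportion of incident pairs. So at least half of the $X\in\X$ satisfy this for more than half of the hyperplanes $H\supset T_X$. For such an $X$, the image of $X\cap Z$ modulo $D$ contains more than half of the points of $T_X^\perp/D$, and so is the whole of it. Thus $\dim(X\cap Z)=m-r$, and the claim follows.
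\end{proof}

We also write $Z$ and $D$ for the corresponding generators of $\V$.

\begin{claim}\label{cl:locate}
$\f\subset N(Z,k-r)\cup N(D,r-1)$.
\end{claim}
\begin{proof}
Let $Y\in\f$. We work in $W^\perp/W$ with $Y'=Y_W/W$, and put $a=\dim(Y'\cap Z)$ and $b=\dim(Y'\cap D)$. Let $T$ be a uniformly random $r$-subspace of $D$, and let $X=T\oplus(T^\perp\cap Z)$. By Claim \ref{cl:centre}, $X\in\X$ with substantial probability. In that case $|X\cap Y'|\ge q^{m-k}\ge q^{n/6}$, by (F2).

A vector $v+z$, with $v\in D$ and $z\in Z$, lies in $X$ if and only if $v\in T$ and $z\perp T$. This has probability at most $q^{r-m}$ if $v\ne0=z$, at most $q^{-r}$ if $v=0\ne z$, and at most $q^{1-m}$ if both are nonzero. Hence
\[
q^{n/6-o(n)}\le\E|X\cap Y'|\le1+q^{b+r-m}+q^{a-r}+q.
\]
So either $b+r-m\ge n/7$ or $a-r\ge n/7$.

In the first case, $d(Y,D)\le\dim W+m-b\le r-1$. In the second, Claim \ref{cl:transverse} shows that $d(X,Y')\ge r+d(Y',Z)$ except with negligible probability. So this inequality holds for some $X\in\X$. Adding $d(Y,Y_W)$ to both sides and using (F2), we get $k\ge r+d(Y,Z)$.
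\end{proof}

By (F1), $N(D,r-1)$ contains a negligible proportion of $\f$. If $k$ is even then $N(Z,k-r)=\B(Z)$, and we are done.

Suppose that $k=2r+1$. By Claim \ref{cl:trace}, the traces on $Z$ of two members of $\f\cap S(Z,r+1)$ cannot span $Z$. So their annihilators are $(r+1)$-subspaces of $Z^*$ which pairwise meet nontrivially. By Lemma \ref{lem:star}, there is a hyperplane $U$ of $Z$ containing all but $64q^{r(n-r-1)-n/6}$ of these traces. Each trace belongs to $q^{\varphi(r+1)}$ generators, and $r(n-r-1)+\varphi(r+1)=\beta+e$. So the exceptional traces account for a negligible proportion of $\f$. Every other member of $\f\cap N(Z,r+1)$ meets $U$ in dimension at least $n-r-1$, and so lies in $\B(U)$. This proves Theorem \ref{thm:approx}. \qed

\section{Extremal results}

We begin with the bound valid for all $t$.

\begin{proof}[Proof of Theorem \ref{thm:all}.]
Stars, balls and \eqref{eq:average} give the lower bound. For the upper bound we may assume that $n$ is large. If $n<2w$, then $k>n-2L$, and so $|\Omega|\le q^{\varphi(k)+O(n\log n)}$. Otherwise, since $0\le\rho\le w=r+O(\log n)$, Proposition \ref{prop:entropy} gives
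\[
\log_q|\f|\le\beta+\max\{0,\ r(5r/2-n)\}+O(n\log n).
\]
Finally,
\begin{equation}\label{eq:compare}
\varphi(2r)-\beta=r(5r/2-n+e-1/2)
\end{equation}
and $\varphi(k)=\varphi(2r)+O(n)$. This gives the upper bound. It also shows that $\max\{\varphi(k),\beta\}=\varphi(k)+O(n)$ when $t\le n/5$.
\end{proof}

For the exact result we need two more lemmas. In both, $t\ge n/5$ and $r\ge1$, and we keep the asymptotic conventions of Section \ref{sec:approx}.

\begin{lem}\label{lem:close}
If a $t$-intersecting family $\f$ contains a substantial proportion of $S(Z,r)$, then $\f\subset N(Z,k-r)$.
\end{lem}
\begin{proof}
Let $Y\in\f$, let $a=\dim(Y\cap Z)$, and let $X$ be uniform in $S(Z,r)$. By Witt's theorem, the stabiliser of $Z$ is transitive on the singular vectors outside $Z$. Each nontrivial coset of $Z$ contains at least $q^{n-1}$ singular vectors. So each singular vector outside $Z$ lies in $X$ with probability at most $2q^{1-n}$. It follows that
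\[
q^{t-o(n)}\le\E|X\cap Y|\le1+q^{a-r}+2q,
\]
and hence $a-r\ge n/6$. By Claim \ref{cl:transverse}, some $X\in\f$ has $d(X,Y)\ge r+d(Y,Z)$.
\end{proof}

\begin{lem}\label{lem:odd}
Let $\g$ be $G$ or $\Omega$, and let $k$ be odd. Then every generator $Z$ has a hyperplane $U$ such that $|\g\cap\B(U)|\ge\frac54|\g\cap S(Z,r)|$.
\end{lem}
\begin{proof}
Let $X\in\g\cap S(Z,r)$. At least a third of the hyperplanes of $X$ lie in another member of $\g$. This is clear for $\Omega$. For $G$, it says that at least a third of the hyperplanes $v^\perp$ of $V$ are fixed pointwise by a nontrivial isometry. In the symplectic and unitary cases all of them are, by transvections and quasi-reflections. In the orthogonal case, reflections serve for all nonsingular $v$.

Only $[r]$ hyperplanes of $X$ contain $X\cap Z$. If a hyperplane of $X$ does not contain $X\cap Z$, then by (F2) the other generators through it lie in $S(Z,r+1)$. So $X$ has at least $[n]/4$ neighbours in $\g\cap S(Z,r+1)$. Each member of $S(Z,r+1)$ has $[r+1]$ neighbours in $S(Z,r)$, whence
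\[
[r+1]\,|\g\cap S(Z,r+1)|\ge\tfrac14[n]\,|\g\cap S(Z,r)|.
\]
Let $U$ be a uniformly random hyperplane of $Z$. Then $\B(U)$ always contains $S(Z,r)$, and it contains each member of $S(Z,r+1)$ with probability $[r+1]/[n]$. Taking expectations proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}.]
Let $\f$ be a largest $t$-intersecting subfamily of $\g$, and suppose first that $t\ge n/5+\log^3n$. By maximality, it suffices to show that $\f$ is contained in a ball. We saw at the start of Section \ref{sec:approx} that this holds if $r=0$, so let $r\ge1$. By \eqref{eq:average} and (F1), $|\f|\ge q^\beta/8$. So Theorem \ref{thm:approx} gives a ball $\B(U)$ containing all but a negligible proportion of $\f$.

If $k$ is even, then (F1) shows that $\f$ contains a substantial proportion of $S(U,r)$. Lemma \ref{lem:close} gives $\f\subset N(U,r)=\B(U)$.

Now let $k$ be odd. By (F1), all but a negligible proportion of $\f$ lies in the union of the spheres $S(Z,r)$, over the at most $q+1$ generators $Z\supset U$. By Lemma \ref{lem:odd} and the maximality of $\f$, no one sphere contains more than $\frac45|\f|$ members of $\f$. Hence there are two distinct generators $Z_1,Z_2\supset U$ such that $\f$ contains a substantial proportion of each $S(Z_i,r)$. By Lemma \ref{lem:close}, every $Y\in\f$ is within distance $r+1$ of both. At least one $Z_i$ differs from $Y_U$, so (F2) gives $d(Y,Y_U)\le r$. That is, $Y\in\B(U)$. This proves the first part.

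Finally, suppose that $t\le n/5-2$. Then $r\ge2n/5+1/2$, and \eqref{eq:compare} gives $\varphi(k)\ge\beta+3r/4$. By \eqref{eq:average}, some star contains at least $q^{\varphi(k)}/8$ members of $\g$. Every ball has size at most $8(q+1)q^\beta$, which is smaller when $n$ is large. This proves the second part.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ak} R. Ahlswede and L. H. Khachatrian. The complete intersection theorem for systems of finite sets. \emph{Europ. J. Combin.}, 18:125--136, 1997.

\bibitem{bcn} A. E. Brouwer, A. M. Cohen and A. Neumaier. \emph{Distance-Regular Graphs}. Springer, 1989.

\bibitem{delsarte} P. Delsarte. Bilinear forms over a finite field, with applications to coding theory. \emph{J. Combin. Theory Ser. A}, 25:226--241, 1978.

\bibitem{ekl} D. Ellis, G. Kindler and N. Lifshitz. Forbidden intersection problems for families of linear maps. \emph{Discrete Analysis}, 2023:19.

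\bibitem{eg} P. Erd\H{o}s and T. Gallai. On maximal paths and circuits of graphs. \emph{Acta Math. Acad. Sci. Hungar.}, 10:337--356, 1959.

\bibitem{ekr} P. Erd\H{o}s, C. Ko and R. Rado. Intersection theorems for systems of finite sets. \emph{Quart. J. Math. Oxford (2)}, 12:313--320, 1961.

\bibitem{es} A. Ernst and K.-U. Schmidt. Intersection theorems for finite general linear groups. \emph{Math. Proc. Cambridge Philos. Soc.}, 175:129--160, 2023.

\bibitem{ik} F. Ihringer and A. Kupavskii. Structure of $t$-intersecting families of vector spaces. 2026, arXiv:2605.02698.

\bibitem{im} F. Ihringer and K. Metsch. Large $\{0,1,\dots,t\}$-cliques in dual polar graphs. \emph{J. Combin. Theory Ser. A}, 154:285--322, 2018.

\bibitem{kkls} N. Keller, A. Kupavskii, N. Lifshitz and O. Sheinfeld. A complete intersection theorem for large permutation groups. 2026, arXiv:2607.00318.

\bibitem{kls} E. Kelman, N. Lindzey and O. Sheinfeld. Forbidden intersection theorems for matrix spaces. 2026, arXiv:2606.12380.

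\bibitem{kleitman} D. J. Kleitman. On a combinatorial conjecture of Erd\H{o}s. \emph{J. Combin. Theory}, 1:209--214, 1966.

\bibitem{kz} A. Kupavskii and D. Zakharov. Spread approximations for forbidden intersections problems. \emph{Adv. Math.}, 445, 2024.

\bibitem{meshulam} R. Meshulam. On two extremal matrix problems. \emph{Linear Algebra Appl.}, 114/115:261--271, 1989.

\bibitem{psv} V. Pepe, L. Storme and F. Vanhove. Theorems of Erd\H{o}s--Ko--Rado type in polar spaces. \emph{J. Combin. Theory Ser. A}, 118:1291--1312, 2011.

\bibitem{dsp} C. de Seguins Pazzis. Affine spaces of symmetric or alternating matrices with bounded rank. \emph{Linear Algebra Appl.}, 504:503--558, 2016.

\bibitem{stanton} D. Stanton. Some Erd\H{o}s--Ko--Rado theorems for Chevalley groups. \emph{SIAM J. Alg. Disc. Meth.}, 1:160--163, 1980.

\end{thebibliography}

\end{document}
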